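\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb,enumerate}

\newcommand{\val}{\mathsf{val}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\SharpPSPACE}{\mathsf{\#PSPACE}}
\newcommand{\GapPSPACE}{\mathsf{GapPSPACE}}

\begin{document}

\title{Determinants of Succinct Matrices: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Lohrey and Schmidt-Schau{\ss} proved that it is $\PSPACE$-complete to decide
whether a matrix given by a multi-terminal decision diagram (MTDD) has
determinant zero, over $\ZZ$ and over every $\ZZ_n$ with $n \geq 2$, and that
the integer determinant of such a matrix is $\GapPSPACE$-complete. We give a
short, self-contained proof of the full theorem. One classical Schur complement
identity supplies the linear algebra for both membership and hardness. All
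hardness statements come from a single $0/1$-matrix, whose blocks are explicit
Kronecker products. The proof needs no automata, no cycle covers, and no
parallel algorithm for the determinant.
\end{abstract}

\section{Introduction}

A large object with many repeated parts can be stored by writing down each part
only once. For boolean functions this leads to ordered binary decision diagrams
(OBDDs) \cite{Bry86}, and for matrices to multi-terminal decision diagrams
(MTDDs) \cite{FMY97}. An MTDD describes a matrix by rules
\begin{equation} \label{eq-rule}
X \to \begin{pmatrix} X_{00} & X_{01} \\ X_{10} & X_{11} \end{pmatrix}
\end{equation}
that name its four quadrants, then the quadrants of these, and so on down to
single entries. Since a name may be reused, the dimension of the matrix can be
exponential in the number of rules.

Lohrey and Schmidt-Schau{\ss} \cite{LS14} investigated which matrix problems
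remain tractable in this representation. They gave polynomial time algorithms
for multiplication and equality of integer matrices, in a model that also allows
matrix addition in rules. Their main completeness theorem concerns the
determinant: testing it for zero is $\PSPACE$-complete over $\ZZ$ and over each
$\ZZ_n$, and computing it over $\ZZ$ is $\GapPSPACE$-complete. The present paper
reproves this theorem (Theorem~\ref{thm-det}). As in \cite{LS14}, the reductions
work in logarithmic space and produce $0/1$-matrices.

The hardness proof in \cite[Section~6]{LS14} has several stages. Configurations
of a non-looping Turing machine are coded as bit strings. The successor relation
is recognized by a layered automaton, which is modified by product constructions
and translated into an MTDD. The determinant is then evaluated by classifying
cycle covers. This is done once for the zero test, and again for two
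configuration graphs joined by a gadget. The membership proof imports the
$\mathsf{NC}^2$ algorithm for the determinant \cite{Coo85}, its simulation in
polylogarithmic space, composition lemmas for space bounded computations, and
Ladner's characterization of $\SharpPSPACE$ \cite{Lad89}.

Two observations shorten this considerably. The first is to make the state and
the head position the \emph{leading} part of a matrix index. Once these are
fixed, a step of the machine acts on one known tape cell, so it is a Kronecker
product. The whole matrix can therefore be displayed in one formula, and its
MTDD can be read off from that formula. The second observation is that one
identity serves both directions. The polynomial $\det(I-zA)$ is a product with
one factor for each vertex of the graph of $A$ (Lemma~\ref{lem-return}).
Expanding the product gives membership in $\GapPSPACE$. For the graph in our
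reduction all factors but one are $1$, and the remaining factor lists the
accepting computations. This gives $\GapPSPACE$-hardness
(Lemma~\ref{lem-machine}), with the $\PSPACE$-hardness statements as special
cases.

\section{Related work}

\paragraph*{\bf Determinants and computations.}
Counting paths with a determinant, by adding loops and a back edge and
controlling signs through the parity of the length, goes back to Valiant
\cite{Val79} and Toda \cite{Tod91}. Our reduction uses this idea, as does the
one in \cite{LS14}. Grenet, Koiran and Portier \cite{GKP13} proved by cycle
covers that the zero test is $\PSPACE$-complete for matrices given by boolean
circuits; a compact account is in \cite{FL16}. Hardness for circuits does not
by itself give hardness for the more restrictive MTDDs. That configuration
graphs have small OBDDs was shown in \cite{FKVV99}. We know of no earlier proof
of Theorem~\ref{thm-det} other than that of Lohrey and Schmidt-Schau{\ss}.

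\paragraph*{\bf Determinants and closed walks.}
Lemma~\ref{lem-return} is known. It is the generating function form of the
clow sequence formula of Valiant \cite{Val92} and of Mahajan and Vinay
\cite{MV97}, who used that formula to place the determinant in $\mathsf{GapL}$.
Our membership proof is their algorithm at exponential scale. Splitting off one
row and column at a time is the method behind the algorithms of Samuelson,
Berkowitz and Chistov; see \cite{MV99,Sol02} for the connection.

\paragraph*{\bf Kronecker products.}
Decision diagrams for Kronecker products are a standard tool in probabilistic
model checking \cite{AKNPS00}, and they also occur among the algorithms of
\cite{LS14}. Our contribution is the way these known tools are combined, in
particular the block form \eqref{eq-blocks}.

\section{Preliminaries}

We write $P[i,j]$ for the entries of a matrix $P$ and $I$ for an identity
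matrix. The Kronecker product is given by
$(P \otimes X)[(i,u),(j,v)] = P[i,j]\,X[u,v]$, with tuples ordered
lexicographically.

A function is in $\SharpPSPACE$ \cite{Lad89} if it counts the accepting
computations of a nondeterministic polynomial space Turing machine. Machines
stop when they accept. The count has to be finite, so an accepting computation
never repeats a configuration. The class $\GapPSPACE$ contains the functions
$g_0-g_1$ with $g_0,g_1 \in \SharpPSPACE$. A reduction from a function $f$ to a
function $g$ is a logspace computable map $\varphi$ with $f = g \circ \varphi$.

The next lemma takes us from counting problems to decision problems. It follows
from \cite{Lad89}, but Savitch's recursion \cite{Sav70} and a well-known
integral (see \cite{Nai82}) prove it directly.

\begin{lemma} \label{lem-zero}
Let $f \in \GapPSPACE$ and $n \geq 2$. Then $f(x)=0$ and
$f(x) \equiv 0 \pmod n$ can be decided in polynomial space.
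\end{lemma}

\begin{proof}
On input $x$, each of the two machines for $f$ has at most $2^k$
configurations, where $k \geq 1$ is polynomial in $|x|$. For either machine, let
$P$ be the adjacency matrix of the configuration graph with a loop added at
every accepting configuration, and let $s$ be the initial configuration. The
number of accepting computations is the sum of $P^{2^k}[s,d]$ over all accepting
$d$. The recursion
\[
P^{2^{i+1}}[c,d] = \sum\nolimits_e P^{2^i}[c,e]\,P^{2^i}[e,d]
\]
has depth $k$. Hence $f(x) \bmod \ell$ can be computed in space polynomial in
$|x|$ and $\log \ell$. Taking $\ell=n$ gives the second test.

For the first test, note that $|f(x)| \leq 2^b$ with $b = k2^k$, and check
whether all of $\ell=1,\ldots,2b+1$ divide $f(x)$. If they do, then
$f(x)\int_0^1 y^b(1-y)^b\,dy$ is an integer, as one sees by expanding the
integrand. The integral lies in $(0,4^{-b}]$, so $f(x)=0$.
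\qed
\end{proof}

\section{Succinct matrix representations}

Let $S$ be $\ZZ$ or $\ZZ_n$. Fix a finite set of constants that contains $0$ and
generates the monoid $(S,+)$. An \emph{MTDD} $G$ over $S$ consists of finitely
many variables, each with a height and one rule. A variable of height $i+1$ has
a rule \eqref{eq-rule} with four variables of height $i$ on the right. A variable
of height $0$ has a rule $X \to a$ with $a$ a constant, or a rule $X \to Y+Y'$
with $Y,Y'$ of height $0$. The rules are acyclic, so a variable $X$ of height
$i$ denotes a matrix $\val(X)$ of dimension $2^i$. There is a unique variable of
greatest height, and $\val(G)$ is its value. We treat $1$ as a constant, since a
fixed number of additions produces it.

An entry of $\val(G)$ can be computed in polynomial time. At each height, one
bit of the row index and one bit of the column index select a quadrant. Replace
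the right-hand side of every rule \eqref{eq-rule} by the selected quadrant, and
evaluate the remaining additions bottom-up. All numbers have $O(|G|)$ bits,
where $|G|$ is the length of the encoding of $G$.

Let $J_k$ be the \emph{shift matrix} of dimension $2^k$: its entry $J_k[t,t']$
is $1$ if $t'=t+1$, and $0$ otherwise. A \emph{factor} is either an explicitly
given $0/1$-matrix of dimension $2,4,8,\ldots$, or a matrix $J_k$ with
$k \geq 1$ given in unary.

\begin{lemma} \label{lem-mtdd}
Let $K \geq 2$ be a power of two, and let $D$ be given as a $K \times K$ array
of blocks of equal dimension, each a Kronecker product of factors. Then an MTDD
for $D$ can be computed in logarithmic space.
\end{lemma}

\begin{proof}
Introduce variables $Z_i$ for the zero matrices of dimension $2^i$, up to the
dimension of the blocks. An explicit factor is generated by recursive
quartering. The shift matrices are generated by $J_0 \to 0$, $L_0 \to 1$ and
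\[
J_{i+1} \to \begin{pmatrix} J_i & L_i \\ Z_i & J_i \end{pmatrix}, \qquad
L_{i+1} \to \begin{pmatrix} Z_i & Z_i \\ L_i & Z_i \end{pmatrix}.
\]
If $P$ is a factor and $X$ is a variable of height $i$, then
$P \otimes \val(X)$ is generated by a copy of the rules for $P$ with $X$ in
place of $1$ and $Z_i$ in place of $0$. Thus a block needs one copy of the rules
for each of its factors. Quartering the $K \times K$ array of blocks takes fewer
than $K^2$ further variables. Every variable can be named by a constant number
of counters of logarithmic length, and its rule can be read off from this name
and the input.
\qed
\end{proof}

\section{Computing determinants}

\subsection{A product formula}

View a square integer matrix $A$ as a directed graph on its index set $V$, with
an edge of weight $A[u,v]$ from $u$ to $v$ whenever $A[u,v] \neq 0$. A walk
$\rho$ may repeat vertices. Its length $|\rho|$ is its number of edges, and its
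weight $\wt(\rho)$ is the product of their weights. Fix any linear order on $V$.
A \emph{return at $v$} is a walk of positive length from $v$ to $v$ whose inner
vertices are all greater than $v$. Define the formal power series
\[
R_v(z) = \sum_{\rho \text{ a return at } v} \wt(\rho)\, z^{|\rho|}.
\]

\begin{lemma} \label{lem-return}
$\det(I-zA) = \prod_{v \in V} (1-R_v(z))$.
\end{lemma}

\begin{proof}
Permuting rows and columns simultaneously preserves the determinant. So put the
least vertex $v$ first, and write
$A = \left(\begin{smallmatrix} a & r \\ c & B \end{smallmatrix}\right)$ with
$a=A[v,v]$. Over $\ZZ[[z]]$ the matrix $I-zB$ has the inverse
$\sum_{t \geq 0} z^tB^t$, and block elimination gives
\[
\det(I-zA) = \Big(1 - az - \sum_{t \geq 0} rB^tc\; z^{t+2}\Big)\det(I-zB).
\]
Here $a$ and $rB^tc$ are the total weights of the returns at $v$ of length $1$
and $t+2$, respectively. So the first factor is $1-R_v(z)$. Returns at the other
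vertices avoid $v$, hence they are the same for $A$ and $B$. The lemma follows
by induction.
\qed
\end{proof}

\subsection{The matrix of a Turing machine}

\begin{lemma} \label{lem-machine}
Let $f \in \GapPSPACE$. From an input $x$ one can compute in logarithmic space
an MTDD for a $0/1$-matrix with determinant $f(x)$.
\end{lemma}

\begin{proof}
\emph{The machine.}
Write $f-1 = g_0-g_1$ with $g_0,g_1 \in \SharpPSPACE$, by giving the second
machine for $f$ one extra accepting computation. Let $M$ guess $i \in \{0,1\}$,
keep it in its state, and simulate the machine for $g_i$. As usual, $M$ has a
single one-way infinite tape and moves its head in every step. Let $M$ also keep
the parity of its step count in its state. When the simulation accepts, $M$
makes one or two more steps to the right and stops in its only accepting state
$q_f$, so that the total length is congruent to $i$ modulo $2$. Then
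\begin{equation} \label{eq-parity}
f(x) = 1 + \sum\nolimits_\pi (-1)^{|\pi|},
\end{equation}
where $\pi$ ranges over the accepting computations of $M$ on $x$.

Let $Q$ be the state set, $q_0 \neq q_f$ the initial state, $\Gamma$ the tape
alphabet, and
$\delta \subseteq Q \times \Gamma \times Q \times \Gamma \times \{-1,1\}$ the
transition relation. Pad $Q$ and $\Gamma$ so that their sizes are powers of two.
Choose a power of two $m \geq |x|$, polynomial in $|x|$, such that $M$ stays
within the cells $1,\ldots,m$. Let $x_1 \cdots x_m$ be $x$ padded with blanks.
There are $2^k = |Q|\,m\,|\Gamma|^m$ configurations, with $k = O(m)$, and so
every accepting computation has length less than $2^k$.

\medskip\noindent
\emph{The matrix.}
Let $V = Q \times \{1,\ldots,m\} \times \{0,\ldots,2^k-1\} \times \Gamma^m$. A
vertex $(q,h,t,w)$ lists a state, a head position, a time, and a tape content.
Put $s = (q_0,1,0,x_1\cdots x_m)$. Let $A$ be the adjacency matrix of the graph
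on $V$ with two kinds of edges:
\begin{itemize}
\item a \emph{step} from $(q,h,t,w)$ to $(q',h+d,t+1,w')$ whenever
$(q,w_h,q',w'_h,d) \in \delta$ and $w,w'$ agree outside position $h$;
\item a \emph{reset} from every vertex with state $q_f$ to $s$.
\end{itemize}
We show that $I+A$ has the required properties.

\medskip\noindent
\emph{Its determinant.}
Apply Lemma~\ref{lem-return} with $s$ as the least vertex. Steps increase the
time, so every return contains a reset and visits $s$. Hence $R_v=0$ for
$v \neq s$. The returns at $s$ are exactly the accepting computations, each
followed by one reset. Therefore
\[
\det(I-zA) = 1 - \sum\nolimits_\pi z^{|\pi|+1}.
\]
Both sides are polynomials. Setting $z=-1$ and using \eqref{eq-parity} gives
$\det(I+A) = f(x)$.

\medskip\noindent
\emph{Its MTDD.}
Define $0/1$-matrices indexed by $\Gamma$ as follows: $T_{q,q',d}[a,b]=1$ if and
only if $(q,a,q',b,d) \in \delta$, and $C_a$ has its ones exactly in column $a$.
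Cut $I+A$ into blocks according to the two leading coordinates. By the
definition of the edges, the block in row $(q,h)$ and column $(q',h')$ is
\begin{equation} \label{eq-blocks}
\begin{cases}
I & \text{if } (q',h')=(q,h),\\[2pt]
J_k \otimes I_\Gamma^{\otimes (h-1)} \otimes T_{q,q',h'-h} \otimes
I_\Gamma^{\otimes (m-h)} & \text{if } q \neq q_f,\ h'=h \pm 1,\\[2pt]
\left(\begin{smallmatrix} 1&0\\1&0 \end{smallmatrix}\right)^{\otimes k}
\otimes C_{x_1} \otimes \cdots \otimes C_{x_m}
& \text{if } q=q_f,\ (q',h')=(q_0,1),\\[2pt]
0 & \text{otherwise,}
\end{cases}
\end{equation}
where $I_\Gamma$ is the identity matrix indexed by $\Gamma$. The blocks $I$ and
$0$ are Kronecker powers of $(2 \times 2)$-matrices. This description can be
written down from $x$ in logarithmic space, so Lemma~\ref{lem-mtdd} with
$K=|Q|\,m$ yields the MTDD.
\qed
\end{proof}

\subsection{Completeness of the determinant}

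\begin{theorem}[Lohrey and Schmidt-Schau{\ss} \cite{LS14}] \label{thm-det}
Let $S$ be $\ZZ$ or $\ZZ_n$ with $n \geq 2$.
\begin{enumerate}[(1)]
\item Deciding $\det(\val(G))=0$ for a given MTDD $G$ over $S$ is
$\PSPACE$-complete.
\item Computing $\det(\val(G))$ for a given MTDD $G$ over $\ZZ$ is
$\GapPSPACE$-complete.
\end{enumerate}
Both problems are hard under logspace reductions already for $0/1$-matrices.
\end{theorem}

\begin{proof}
\emph{Upper bounds.}
Let $A=\val(G)$ be an integer matrix of dimension $N$. The coefficient of $z^N$
in $\det(I-zA)$ is $(-1)^N\det A$. So Lemma~\ref{lem-return} gives
\[
\det A = \sum (-1)^{N+j}\,\wt(\rho_1)\cdots\wt(\rho_j),
\]
summed over all sequences $\rho_1,\ldots,\rho_j$ of returns at vertices
$v_1<\cdots<v_j$ with total length $N$. A nondeterministic machine guesses such
a sequence edge by edge, stopping after at most $N$ edges. It stores only the
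base vertex of the current return, the current vertex, the number of edges so
far, and the sign of the term. At an edge of weight $a$ it computes $a$ and
branches into $|a|$ computations, by guessing a number in $\{1,\ldots,|a|\}$.
This takes polynomial space. One copy of the machine accepts the completed
sequences of positive sign, and a second copy accepts those of negative sign.
Their numbers of accepting computations differ by $\det A$, which proves
membership in (2).

Membership in (1) now follows from Lemma~\ref{lem-zero}. For $S=\ZZ_n$, read the
constants of $G$ as integers and test the determinant for divisibility by $n$.

\medskip\noindent
\emph{Lower bounds.}
Hardness in (2) is Lemma~\ref{lem-machine}. For (1), let $L \in \PSPACE$. Put
$f(x)=0$ for $x \in L$ and $f(x)=1$ otherwise. A deterministic machine for the
complement of $L$ shows that $f \in \GapPSPACE$. The matrix from
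Lemma~\ref{lem-machine} has determinant $f(x)$, which is zero in $S$ if and only
if $x \in L$.
\qed
\end{proof}

\begin{remark}
The upper bounds use the representation only to access entries. They therefore
also hold when additions are allowed at every height, and for matrices given by
boolean circuits, as in \cite{LS14}. This includes circuits that supply
exponentially long entries bit by bit. To branch into $|a|$ computations in that
case, guess a position $i$ at which $|a|$ has the bit $1$, and then make $i$
binary choices without recording them.
\end{remark}

\section{Conclusion and future work}

The completeness results for determinants of MTDDs follow from the product
formula of Lemma~\ref{lem-return} and the block form \eqref{eq-blocks}. In our
reduction, the number of variables of a given height grows with the input,
because the head position is part of the block index. It would be interesting
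to know whether an equally short argument works when this number is bounded by
a constant.

\end{document}
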